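\documentclass[10pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[mathscr]{euscript}
\usepackage{titlesec}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\titleformat{\section}[block]{\bfseries\filcenter}{\thesection.}{5pt}{}
\titleformat{\subsection}[block]{\bfseries}{\thesubsection.}{5pt}{}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bx}{{\bm x}}
\newcommand{\bp}{{\bm p}}
\newcommand{\bk}{{\bm k}}
\newcommand{\bP}{{\bm P}}
\newcommand{\vv}{\boldsymbol{\mathfrak{v}}}
\newcommand{\KK}{\boldsymbol{\mathfrak{K}}}
\newcommand{\Res}{\mathscr{R}}
\newcommand{\Ev}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
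\newcommand{\heff}{\mathfrak{h}}
\newcommand{\tr}{\mathsf{T}}

\title{\large\bfseries A SHORT CONSTRUCTION OF EDGE STATES IN\\
SQUARE LATTICE MEDIA AND THEIR DEFORMATIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Chaban, Marzuola and Weinstein constructed approximate edge states for domain walls in square lattice media and in their linear deformations. They solved two multiple-scale hierarchies, one for a quadratic band degeneracy and one for a Dirac point. We derive both theorems from a single one-line identity and a short symmetry computation. No hierarchy or solvability condition appears. The proof gives the states in closed form and also bounds their residual in $L^2$. In a separate section we use the same states as test functions, and show that under a spectral no-fold condition they approximate true edge states.
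\end{abstract}

\section{Introduction}
\label{sec:intro}

Two periodic media joined along a line may guide waves which travel along the junction and decay away from it. These waves are called {\it edge states}. Breaking time-reversal symmetry can force them to travel in one direction only, as Haldane and Raghu predicted for photonic crystals \cite{HR}.

Chaban, Marzuola and Weinstein \cite{CMW} study a model in which a periodic Schr\"odinger operator is perturbed by a magnetic term of size $\delta^r$, whose sign changes across a domain wall of width $\delta^{-1}$. The unperturbed operator has a twofold band degeneracy. This is quadratic ($r=2$) for the square lattice, and conical ($r=1$) after a linear deformation. Their main results \cite[Theorems 6.1 and 6.5]{CMW} state that each bound state of a one-dimensional {\it effective edge Hamiltonian} generates an approximate edge state. The two proofs expand the eigenvalue and the eigenfunction in $\delta$, collect a hierarchy of cell problems, and work through its solvability conditions \cite[Sections 6.1, 6.2 and Appendix B]{CMW}. The quadratic case also takes the structure of the first and second order matrix elements from \cite{KMOW}.

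A solvability condition serves to keep the source of a cell problem in the range of the unperturbed operator. Our starting point is that one may ignore this requirement, because the resulting error is known exactly. Let $L$ be the unperturbed operator, $\Pi$ the projection onto its kernel and $\Res$ its reduced resolvent, so that $L\Res=1-\Pi$. Take any linear operator $B$ and any $u\in\ker L$, and put
\begin{equation}
\label{eq:iter}
\psi_0=u,\qquad \psi_{n}=u-\Res B\psi_{n-1}.
\end{equation}
Then $L\psi_n=-(1-\Pi)B\psi_{n-1}$ and $\psi_n-\psi_{n-1}=(-\Res B)^nu$. Therefore
\begin{equation}
\label{eq:key}
(L+B)\psi_{n}=\Pi B\psi_{n-1}+B(-\Res B)^nu .
\end{equation}
We let $B$ be the entire $\delta$-dependent part of the eigenvalue problem and take $n=r$. The first term on the right is then the effective eigenvalue equation, and the second is of order $\delta^{r+1}$.

The ingredients are classical. The iteration \eqref{eq:iter} is that of Brillouin--Wigner perturbation theory, or L\"owdin partitioning \cite{Low}, and the effective operators are those of $\bk\cdot\bp$ theory \cite{LK}. Treating the slow variable as independent is standard; see, e.g., \cite{GMS}. The symmetry computation is the method of invariants, applied to this degeneracy in \cite{CWS,KMOW}. Our contribution is to assemble these into a single short proof.

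For Dirac points of honeycomb media, true edge states were obtained by Lyapunov--Schmidt reduction in \cite{FLW}, where the no-fold condition was introduced, and by resolvent expansions in \cite{Dr,DW}. See \cite{DFW} for one-dimensional media and \cite{AW} for irrational edges. Qiu and Zhang \cite{QZ} treat a sharp interface near a quadratic degeneracy of a photonic crystal. Meng \cite{Meng} uses operator-valued Weyl calculus to construct quasimodes of general two-scale operators, localized about a point on the scale $\delta^{-1/2}$.

\subsection{Summary of results}

\begin{itemize}
\item {\it Approximate edge states:} Theorem \ref{thm:main}(a) contains \cite[Theorems 6.1 and 6.5]{CMW}, for every rational edge and every domain wall. Its proof consists of \eqref{eq:key}, Steps 1 and 2 of Section \ref{sec:proof}, and Appendix \ref{apx:sym}. It uses no result of \cite{CMW} or \cite{KMOW}.

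\item {\it Norm estimates:} The construction in \cite{CMW} is formal. Theorem \ref{thm:main}(b) adds an $L^2$ bound of order $\delta^{r+1}$ on the residual when the domain wall has two bounded derivatives.

\item {\it True edge states:} The passage to true eigenfunctions under a no-fold condition is outlined in \cite[Section 6.4.1]{CMW}, but not carried out. Theorem \ref{thm:exact} carries it out without a resolvent expansion. We are not aware of an earlier proof for the quadratic case of this model. Theorem \ref{thm:main} does not depend on this addition.
\end{itemize}

\subsection{Outline of article}

Section \ref{sec:model} sets up the model. Section \ref{sec:approx} states and proves the main theorem. Section \ref{sec:exact} treats true edge states, and Section \ref{sec:persp} records what remains open. The two appendices each prove one proposition about the bulk operator.

\subsection{Notation and conventions}

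\begin{itemize}
\item The Pauli matrices are $\sigma_1,\sigma_2,\sigma_3$, and $\sigma_0=I$. The matrix $\rho=i\sigma_2$ is a rotation by a right angle.
\item We write $U_Of(\bx)=f(O^\tr\bx)$ for an orthogonal matrix $O$, and $\Theta f(\bx)=\overline{f(-\bx)}$.
\item For $\bk\in\R^2$, the space $L^2_{\bk}$ consists of functions with $f(\bx+{\bm v})=e^{i\bk\cdot{\bm v}}f(\bx)$ for ${\bm v}\in\Z^2$, with the $L^2$ norm over a unit cell. Inner products are antilinear in the first argument.
\item Constants $c,C>0$ are independent of $\delta\in(0,1]$ and may change from line to line.
\end{itemize}

\section{Overview of the model}
\label{sec:model}

\subsection{Periodic bulk media with band degeneracies}

Let $V$ and $A$ be smooth, real, even, $\Z^2$-periodic functions, and let $G$ be a real positive definite $2\times2$ matrix. The bulk Hamiltonian and the magnetic term are
\begin{equation}
H=-\nabla\cdot G\nabla+V,\qquad W=\nabla\cdot A\sigma_2\nabla .
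\end{equation}
A medium deformed by an invertible matrix $T$ takes this form in the coordinate $T^{-1}\bx$. In that case $G=(T^\tr T)^{-1}$, and a factor $\det T^{-1}$ has been absorbed into $A$.

Fix $(E_\star,\bk_\star)$ such that $L=H-E_\star$ has a two-dimensional kernel in $L^2_{\bk_\star}$. Let $\Pi$ be the orthogonal projection onto this kernel. Since $L$ has compact resolvent, there is a bounded self-adjoint operator $\Res$ with $L\Res=1-\Pi$ and $\Res\Pi=0$. Both $\Pi$ and $\Res$ preserve smoothness, by elliptic regularity. The map $\Theta$ is an antiunitary involution of $L^2_{\bk_\star}$ which commutes with $L$.

We consider two cases. In each we choose an orthonormal basis $\Phi_1$, $\Phi_2=\Theta\Phi_1$ of $\ker L$.

\begin{itemize}
\item[(S)] {\it Square lattice, $r=2$.} Here $G=I$, $\bk_\star=(\pi,\pi)$, and $V$ is invariant under $U_\rho$ and $U_{\sigma_1}$. These two operators preserve $L^2_{\bk_\star}$ and commute with $L$. We assume that $U_\rho$ has eigenvalues $\pm i$ on $\ker L$. Take a unit vector $\Phi_1\in\ker L$ with $U_\rho\Phi_1=i\Phi_1$; then $U_\rho\Phi_2=-i\Phi_2$. Since $\sigma_1\rho\sigma_1=\rho^{-1}$, the vector $U_{\sigma_1}\Phi_1$ is a unimodular multiple of $\Phi_2$. We fix the phase of $\Phi_1$ so that $U_{\sigma_1}\Phi_1=\Phi_2$.

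\item[(D)] {\it Deformed lattice, $r=1$.} Here $\bk_\star$ is either of the Dirac quasimomenta ${\bm D}^\pm$, and any orthonormal basis with $\Phi_2=\Theta\Phi_1$ will do. One may take $\Phi_1=(e_1+ie_2)/\sqrt2$, where $e_1,e_2\in\ker L$ are orthonormal and fixed by $\Theta$.
\end{itemize}

\noindent These are the settings of \cite[Appendix A]{CMW}. The further non-degeneracy conditions imposed there are not needed for Theorem \ref{thm:main}.

\subsection{Rational edges and edge Hamiltonians}

Let $\vv_1,\vv_2$ be a basis of $\Z^2$, with dual basis $\KK_1,\KK_2$, so that $\KK_j\cdot\vv_l=\delta_{jl}$. The edge is the line $\R\vv_1$. A {\it domain wall} is a smooth real function $\chi$ with $\chi(X)\to\pm1$ as $X\to\pm\infty$. The edge Hamiltonian is
\begin{equation}
H^\delta=H+\delta^r\,\nabla\cdot\chi(\delta\KK_2\cdot\bx)A(\bx)\sigma_2\nabla .
\end{equation}
For $k\in\R$, let $L^2_k$ be the space of functions with $\Psi(\bx+\vv_1)=e^{ik}\Psi(\bx)$ and
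\begin{equation}
\label{eq:norm}
\|\Psi\|^2=\int_\R\int_0^1|\Psi(s\vv_1+t\vv_2)|^2\,{\rm d}s\,{\rm d}t<\infty .
\end{equation}
Let $H^2_k$ be the corresponding Sobolev space. Edge states are the eigenfunctions of $H^\delta$ in $L^2_k$. Throughout, we fix $\kappa\in\R$ and take $k=\bk_\star\cdot\vv_1+\delta\kappa$.

\section{Construction of approximate edge states}
\label{sec:approx}

\subsection{Effective edge Hamiltonians and the main theorem}

Put ${\bm D}=(D_1,D_2)^\tr=-2iG\nabla$ and $D(\bp)=\bp\cdot{\bm D}$. Define the matrix symbol
\begin{equation}
\label{eq:h}
h(\bp)=
\begin{cases}
(1-\alpha_0)|\bp|^2\sigma_0-\alpha_1(\bp\cdot\sigma_1\bp)\sigma_1-\alpha_2(\bp\cdot\sigma_3\bp)\sigma_2 & \text{in case (S)},\\[2pt]
({\bm\gamma}_0\cdot\bp)\sigma_0+({\bm\gamma}_1\cdot\bp)\sigma_1+({\bm\gamma}_2\cdot\bp)\sigma_2 & \text{in case (D)}.
\end{cases}
\end{equation}
Its coefficients, and a further constant $\vartheta$, are real (see Appendix \ref{apx:sym}) and are given by
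\begin{equation}
\label{eq:const}
\begin{gathered}
\alpha_0=\langle D_1\Phi_1,\Res D_1\Phi_1\rangle,\qquad
\alpha_1=\langle D_1\Phi_1,\Res D_2\Phi_2\rangle,\qquad
\alpha_2=i\langle D_1\Phi_1,\Res D_1\Phi_2\rangle,\\
{\bm\gamma}_0=\langle\Phi_1,{\bm D}\Phi_1\rangle,\qquad
{\bm\gamma}_1-i{\bm\gamma}_2=\langle\Phi_1,{\bm D}\Phi_2\rangle,\qquad
\vartheta=\langle\Phi_1,W\Phi_1\rangle .
\end{gathered}
\end{equation}
The effective edge Hamiltonian acts on functions $a:\R\to\C^2$ by
\begin{equation}
\heff=h(\bP)+\vartheta\chi(X)\sigma_3,\qquad \bP=-i\KK_2\partial_X+\kappa\KK_1 .
\end{equation}
This is the matrix Schr\"odinger operator $\mathfrak{S}(\kappa)$ of \cite{CMW} in case (S), and the Dirac operator attached there to ${\bm D}^\pm$ in case (D). A {\it bound state eigenpair} $(\Omega,a)$ consists of $\Omega\in\R$ and a smooth nonzero $a\in H^r(\R;\C^2)$ with $\heff a=\Omega a$; see Remark \ref{rmk:reg}.

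A {\it two-scale function} is a finite sum $F(\bx,X)$ of products $f(X)\varphi(\bx)$, with $f$ smooth and $\varphi\in L^2_{\bk_\star}$ smooth. The operators $L,\Pi,\Res,W,D_j$ act on the factor $\varphi$, while $\bP$ and $\chi$ act on $f$. We abbreviate $D=\bP\cdot{\bm D}$. The symbol $\cO(\delta^m)$ denotes a polynomial in $\delta$, divisible by $\delta^m$, whose coefficients are two-scale functions. We return to the physical variable by
\begin{equation}
(\Ev F)(\bx)=\delta^{1/2}e^{i\delta\kappa\KK_1\cdot\bx}F(\bx,\delta\KK_2\cdot\bx),
\end{equation}
where $\delta^{1/2}$ is a normalizing factor. Given $a$, write $u=a\cdot\Phi=a_1(X)\Phi_1(\bx)+a_2(X)\Phi_2(\bx)$ and set
\begin{equation}
\label{eq:psi}
\psi[a]=
\begin{cases}
u-\delta\,\Res Du+\delta^2\,\Res(D\Res D-\chi W)u & \text{in case (S)},\\[2pt]
u-\delta\,\Res(D+\chi W)u & \text{in case (D)}.
\end{cases}
\end{equation}
Finally, let $Ja=\Ev[a\cdot\Phi]$ be the plain wavepacket and $\tilde Ja=\Ev\psi[a]$ the corrected one.

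\begin{theorem}
\label{thm:main}
{\rm (Approximate edge states.)} In either case, let $(\Omega,a)$ be a bound state eigenpair of $\heff$. Put $E^\delta=E_\star+\delta^r\Omega$ and $\Psi^\delta=\tilde Ja$.
\begin{enumerate}
\item[\rm(a)] For every domain wall, $\Psi^\delta\in L^2_k$ and
\begin{equation}
\Psi^\delta=\Ev\bigl[a_1\Phi_1+a_2\Phi_2+\cO(\delta)\bigr],\qquad
(H^\delta-E^\delta)\Psi^\delta=\Ev\bigl[\cO(\delta^{r+1})\bigr].
\end{equation}
\item[\rm(b)] Suppose also that $\chi'$ and $\chi''$ are bounded, $a\in H^{r+2}$ and $\|a\|_{L^2}=1$. Then $\Psi^\delta\in H^2_k$ and
\begin{equation}
\bigl|\,\|\Psi^\delta\|-1\bigr|\le C\delta,\qquad
\|\Psi^\delta-Ja\|\le C\delta,\qquad
\|(H^\delta-E^\delta)\Psi^\delta\|\le C\delta^{r+1}.
\end{equation}
The constant $C$ is uniform for $\kappa$, $\Omega$ and $\|a\|_{H^{r+2}}$ in bounded sets.
\end{enumerate}
\end{theorem}

\noindent Part (a) says that the eigenvalue equation holds through order $\delta^r$. This is the sense in which \cite[Theorems 6.1 and 6.5]{CMW} provide solutions; see \cite[Section 6.4.1]{CMW}.

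\begin{example}
{\rm (Vertical edge.)} In case (S), take $\KK_1=(0,1)$, $\KK_2=(-1,0)$ and $\kappa=0$. Then
\[
\heff=-\bigl((1-\alpha_0)\sigma_0-\alpha_2\sigma_2\bigr)\partial_X^2+\vartheta\chi\sigma_3,\qquad
\psi[a]=u-i\delta\Res D_1\partial_Xu-\delta^2\Res\bigl(D_1\Res D_1\partial_X^2+\chi W\bigr)u .
\]
\end{example}

\subsection{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

Write $[Q]$ for the matrix with entries $\langle\Phi_j,Q\Phi_l\rangle$. The following proposition, proved in Appendix \ref{apx:sym}, is all that we need about the bulk.

\begin{proposition}
\label{prop:sym}
We have $[W]=\vartheta\sigma_3$. In case {\rm(D)}, $[D(\bp)]=h(\bp)$. In case {\rm(S)}, $[D(\bp)]=0$ and $|\bp|^2\sigma_0-[D(\bp)\Res D(\bp)]=h(\bp)$.
\end{proposition}

\noindent In Steps 1 and 2, the smooth function $a$ and the real number $\Omega$ are arbitrary.

\medskip
\noindent{\it Step 1: The operator in two-scale form.} The chain rule gives $\nabla\Ev=\Ev(\nabla+i\delta\bP)$. Hence
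\begin{equation}
\label{eq:B}
(H^\delta-E_\star-\delta^r\Omega)\,\Ev=\Ev\,(L+B),\qquad
B=\delta D+\delta^2\bP\cdot G\bP+\delta^r(\chi W-\Omega)+\delta^{r+1}B' .
\end{equation}
Here $B'$ collects the rest of the magnetic term. It is a differential operator of order at most two, is polynomial in $\delta$, and depends on the wall only through $\chi$ and $\chi'$. In particular, $B$ maps $\cO(\delta^m)$ to $\cO(\delta^{m+1})$.

\medskip
\noindent{\it Step 2: The identity.} Apply \eqref{eq:iter} to $u=a\cdot\Phi$. Since $\Res$ annihilates $u$ and its $X$-derivatives, $\psi_r=\psi[a]+\cO(\delta^{r+1})$. The last term of \eqref{eq:key}, with $n=r$, contains $r+1$ factors of $B$. Thus
\[
(L+B)\psi[a]=\Pi B\psi_{r-1}+\cO(\delta^{r+1}).
\]
Using $\psi_0=u$ and $\psi_1=u-\Res Bu$, we read off
\[
\Pi B\psi_{r-1}=
\begin{cases}
\delta\,\Pi Du+\delta^2\,\Pi(\bP\cdot\bP-D\Res D+\chi W-\Omega)u+\cO(\delta^3) & \text{in case (S)},\\[2pt]
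\delta\,\Pi(D+\chi W-\Omega)u+\cO(\delta^2) & \text{in case (D)}.
\end{cases}
\]
The components of $\bP$ commute with each other and with every operator acting in $\bx$. We may therefore substitute $\bP$ for $\bp$ in Proposition \ref{prop:sym}. In both cases this gives
\begin{equation}
\label{eq:inter}
(L+B)\psi[a]=\delta^r\bigl((\heff-\Omega)a\bigr)\cdot\Phi+\cO(\delta^{r+1}).
\end{equation}
For a bound state eigenpair, the first term on the right vanishes. Also, by \eqref{eq:norm},
\begin{equation}
\label{eq:prod}
\|\Ev[f\varphi]\|\le\|\varphi\|_{L^\infty}\|f\|_{L^2(\R)} .
\end{equation}
Now $\psi[a]$ involves only $\chi a$ and derivatives of $a$ of order at most $r$. So $\Psi^\delta\in L^2_k$, and part (a) is proved.

\medskip
\noindent{\it Step 3: Norm estimates.} Since $L+B$ is of second order, the remainder in \eqref{eq:inter} involves at most $r+2$ derivatives of $a$ and two of $\chi$. The same is true of the second derivatives of $\tilde Ja$. Suppose that $\chi'$ and $\chi''$ are bounded. Then \eqref{eq:prod} gives $\tilde Ja\in H^2_k$ and
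\begin{equation}
\label{eq:est}
\|\tilde Ja-Ja\|+\bigl\|\delta^{-r}(H^\delta-E_\star-\delta^r\Omega)\tilde Ja-J(\heff-\Omega)a\bigr\|\le C\delta\|a\|_{H^{r+2}} .
\end{equation}
By density, this holds for all $a\in H^{r+2}$. All coefficients are polynomial in $\kappa$ and $\Omega$, so $C$ is locally uniform in them.

It remains to compute $\|Ja\|$. By \eqref{eq:norm},
\[
\|Ja\|^2=\sum_{j,l}\int_\R\delta\,(\overline{a_j}a_l)(\delta t)\,w_{jl}(t)\,{\rm d}t,\qquad
w_{jl}(t)=\int_0^1(\overline{\Phi_j}\Phi_l)(s\vv_1+t\vv_2)\,{\rm d}s .
\]
The function $w_{jl}$ is $1$-periodic with mean $\delta_{jl}$, so $w_{jl}-\delta_{jl}$ has a bounded primitive. One integration by parts yields $\bigl|\,\|Ja\|^2-\|a\|_{L^2}^2\bigr|\le C\delta\|a\|_{H^1}^2$. Together with \eqref{eq:est}, this proves part (b). \qed

\subsection{Remarks on the hypotheses}

\begin{remark}
\label{rmk:reg}
{\rm (Regularity of bound states.)} The envelopes in \cite{CMW} are differentiated freely, which is why smoothness is part of our definition. It is automatic if the leading coefficient $h(\KK_2)$ of the ordinary differential operator $\heff$ is invertible. The gap conditions of \cite[Section 7]{CMW} read $\det h(\KK_2)<0$, so they ensure this. When $h(\KK_2)$ is invertible, the Fourier transform gives $\|g\|_{H^{s+r}}\le C(\|h(\bP)g\|_{H^s}+\|g\|_{L^2})$. Taking $s=0$ shows that every $L^2$ eigenfunction lies in $H^r$. If $\chi'$ and $\chi''$ are bounded, then taking $s=0,1,2$ in turn gives
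\begin{equation}
\label{eq:ell}
\|g\|_{H^{r+2}}\le C\bigl(\|(\heff-\Omega)g\|_{H^2}+\|g\|_{L^2}\bigr).
\end{equation}
Part {\rm(b)} then applies to every normalized $L^2$ eigenfunction.
\end{remark}

\begin{remark}
{\rm (The constant $\alpha_2$.)} The formula for $\alpha_2$ printed in \cite[Appendix A.1]{CMW} lacks the factor $i$ in \eqref{eq:const}. That factor is forced by \cite[Proposition A.2]{CMW}, evaluated at the vector $(1,0)$. So \eqref{eq:const} gives the constant which actually appears in $\mathfrak{S}(\kappa)$.
\end{remark}

\section{From approximate to exact edge states}
\label{sec:exact}

In this section $\chi'$ and $\chi''$ are bounded, and we impose a no-fold condition in two parts:
\begin{itemize}
\item[(N1)] The matrix $h(\KK_2)$ is invertible.
\item[(N2)] For $0<|q|\le\pi$, the energy $E_\star$ is not an eigenvalue of $H$ in $L^2_{\bk_\star+q\KK_2}$.
\end{itemize}
By (N1), $\heff$ is self-adjoint on $H^r$ and its eigenspaces are finite dimensional. Since $\sigma_2$ is antisymmetric, $H^\delta-H$ is a first order operator, with coefficients bounded by $C\delta^r$. It is symmetric, so $H^\delta$ is self-adjoint on $H^2_k$.

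\begin{theorem}
\label{thm:exact}
{\rm (True edge states.)} Assume {\rm(N1)} and {\rm(N2)}. Let $\Omega$ be an isolated point of the spectrum of $\heff$, with eigenspace $N$ of dimension $m$, and put $E^\delta=E_\star+\delta^r\Omega$. For small $\delta$, the spectrum of $H^\delta$ in $L^2_k$ which lies in $(E^\delta-c\delta^r,E^\delta+c\delta^r)$ consists of exactly $m$ eigenvalues, counted with multiplicity. Each lies within $C\delta^{r+1}$ of $E^\delta$. For every unit vector $a\in N$, the wavepacket $Ja$ lies within $C\delta$ of the span of their eigenfunctions.
\end{theorem}

\noindent In particular, for $m=1$ the expansions of \cite[Theorems 6.1 and 6.5]{CMW} hold for a true eigenpair.

The proof tests a low-energy state against a corrected wavepacket. This is the oscillating test function method of homogenization; compare \cite{AP}. The final count is a standard quasimode argument, as in \cite[Lemma 3.1]{DFW}. We need two bounds on the operators
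\[
L(\bp)=e^{-i\bp\cdot\bx}(H-E_\star)e^{i\bp\cdot\bx}=L+D(\bp)+\bp\cdot G\bp,
\]
which act in $L^2_{\bk_\star}$. They are proved in Appendix \ref{apx:fiber}.

\begin{proposition}
\label{prop:fiber}
Assume {\rm(N1)} and {\rm(N2)}. There is $\eta>0$ such that, for all $f$ in the domain of $L$,
\begin{align}
\|(1-\Pi)f\|&\le C\bigl(\|L(\bp)f\|+|\bp|\,\|f\|\bigr) &&\text{if } |\bp|\le1, \label{eq:f1}\\
|q|^r\|f\|&\le C\|L(\bp)f\| &&\text{if } \bp=s\KK_1+q\KK_2,\ |q|\le\pi,\ |s|\le\eta|q| . \label{eq:f2}
\end{align}
\end{proposition}

\noindent{\it Proof of Theorem \ref{thm:exact}.} Put $Z=\delta^{-r}(H^\delta-E^\delta)$.

\medskip
\noindent{\it Step 1: Low-energy states resemble wavepackets.} Let $\Psi\in H^2_k$ satisfy $\|\Psi\|=1$ and $\|Z\Psi\|\le1$. Then $\|(H-E_\star)\Psi\|\le C\delta^r\|\Psi\|_{H^1}$. Since $\|\Psi\|_{H^1}\le C(1+\|(H-E_\star)\Psi\|)$, we get $\|(H-E_\star)\Psi\|\le C\delta^r$ for small $\delta$.

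We use the Floquet--Bloch decomposition across the edge \cite[Section XIII.16]{RS}:
\[
\Psi=\frac1{\sqrt{2\pi}}\int_{-\pi}^{\pi}e^{i\bp(q)\cdot\bx}f_q\,{\rm d}q,\qquad \bp(q)=\delta\kappa\KK_1+q\KK_2 .
\]
The map $\Psi\mapsto(f_q)$ is unitary from $L^2_k$ onto $L^2([-\pi,\pi];L^2_{\bk_\star})$, and $H-E_\star$ acts on $f_q$ as $L(\bp(q))$. Let $\Lambda\ge1+|\kappa|/\eta$. Define $b:\R\to\C^2$ by its unitary Fourier transform:
\[
\hat b_j(\xi)=\delta^{1/2}\langle\Phi_j,f_{\delta\xi}\rangle\ \text{ for }|\xi|\le\Lambda,\qquad \hat b_j(\xi)=0\ \text{ otherwise}.
\]
Then $\|b\|_{H^2}\le1+\Lambda^2$. The Floquet--Bloch components of $Jb$ are $\Pi f_q$ for $|q|\le\Lambda\delta$, and zero elsewhere. Apply \eqref{eq:f2} for $|q|>\Lambda\delta$ and \eqref{eq:f1} for $|q|\le\Lambda\delta$. This gives
\[
\|\Psi-Jb\|\le C(\Lambda^{-r}+\Lambda\delta),
\]
with $C$ independent of $\Lambda$. Fix $\Lambda$ large and then take $\delta$ small, so that the right side is at most $1/2$. Then $|\langle\Psi,Jb\rangle|\ge1/2$.

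\medskip
\noindent{\it Step 2: A lower bound on the complement of $JN$.} Suppose in addition that $\Psi\perp JN$. Let $b_0$ be the projection of $b$ onto $N$. Since $\Omega$ is isolated, $b=b_0+(\heff-\Omega)g$ with $\|g\|_{L^2}\le C$. Applying \eqref{eq:ell} to $b_0$ and then to $g$ gives $\|g\|_{H^{r+2}}\le C$. By \eqref{eq:est} and \eqref{eq:prod},
\[
\tfrac12\le|\langle\Psi,J(\heff-\Omega)g\rangle|\le|\langle Z\Psi,\tilde Jg\rangle|+C\delta\le C\|Z\Psi\|+C\delta .
\]
Hence there is $c\in(0,1]$ such that, for small $\delta$,
\begin{equation}
\label{eq:lower}
\|Z\Psi\|\ge c\|\Psi\|\qquad\text{for all }\Psi\in H^2_k\text{ orthogonal to }JN .
\end{equation}

\medskip
\noindent{\it Step 3: Counting.} By \eqref{eq:lower}, the spectral subspace of $Z$ for $(-c,c)$ contains no nonzero vector orthogonal to $JN$. Its dimension is therefore at most $m$. By \eqref{eq:ell} and Theorem \ref{thm:main}(b), the space $\tilde JN$ has dimension $m$, and $\|Z\Psi\|\le C\delta\|\Psi\|$ on it. So no nonzero vector of $\tilde JN$ is orthogonal to the spectral subspace for $[-C\delta,C\delta]$, which therefore has dimension at least $m$. For small $\delta$ the two subspaces coincide and have dimension $m$. Finally, let $a\in N$ be a unit vector. The component of $\tilde Ja$ orthogonal to this subspace has norm at most $\|Z\tilde Ja\|/c\le C\delta$, and $\|\tilde Ja-Ja\|\le C\delta$. \qed

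\section{Perspective and an open problem}
\label{sec:persp}

The two degeneracies enter the construction only through the number of iterations and through Proposition \ref{prop:sym}. As in \cite[Theorems 6.1 and 6.5]{CMW}, a bound state of $\heff$ is an input. Conditions for its existence are given in \cite[Section 7]{CMW}.

Theorem \ref{thm:exact} is conditional on (N1) and (N2), which we have not verified for particular potentials. In case (D), condition (N2) excludes edges for which both Dirac points lie on the slice $\bk_\star+\R\KK_2$, modulo the dual lattice. If instead a band crosses $E_\star$ transversally elsewhere on the slice, the approximate states of Theorem \ref{thm:main} persist, but one expects them to radiate. Determining their lifetime is a natural problem which the present argument does not address.

\appendix

\section{Matrix elements at the degeneracy; proof of Proposition \ref{prop:sym}}
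\label{apx:sym}

The map $\Theta$ exchanges $\Phi_1$ and $\Phi_2$. It commutes with $\Res$ and $D_j$, and it anticommutes with $W$ because $\sigma_2$ is imaginary. If $Q$ is symmetric and $\Theta Q=\pm Q\Theta$, then $\langle\Theta\varphi,Q\Theta\varphi'\rangle=\pm\langle\varphi',Q\varphi\rangle$. Hence
\[
[Q]_{22}=\pm[Q]_{11},\qquad [Q]_{21}=\pm[Q]_{21}.
\]
With the minus sign, $[Q]$ is a real multiple of $\sigma_3$. This gives $[W]=\vartheta\sigma_3$. With the plus sign, $[Q]$ is a real combination of $\sigma_0,\sigma_1,\sigma_2$. This gives $[D(\bp)]=h(\bp)$ in case (D).

In case (S), we have $U_OD(\bp)U_O^{-1}=D(O\bp)$, $[U_\rho]=i\sigma_3$ and $[U_{\sigma_1}]=\sigma_1$. The operator $U_\rho^2$ equals $-1$ on $\ker L$ and anticommutes with $D(\bp)$, so $[D(\bp)]=0$. By the previous paragraph,
\[
M(\bp):=[D(\bp)\Res D(\bp)]=\mu_0(\bp)\sigma_0+\mu_1(\bp)\sigma_1+\mu_2(\bp)\sigma_2
\]
for some real quadratic forms $\mu_\ell$. Since $U_\rho$ and $U_{\sigma_1}$ commute with $\Res$,
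\[
M(\rho\bp)=\sigma_3M(\bp)\sigma_3,\qquad M(\sigma_1\bp)=\sigma_1M(\bp)\sigma_1 .
\]
Under the pair of substitutions $(\rho,\sigma_1)$, the forms $\mu_0,\mu_1,\mu_2$ thus acquire the signs $(+,+)$, $(-,+)$, $(-,-)$. So do $|\bp|^2$, $\bp\cdot\sigma_1\bp=2p_1p_2$ and $\bp\cdot\sigma_3\bp=p_1^2-p_2^2$, which form a basis of the quadratic forms on $\R^2$. Each $\mu_\ell$ is therefore a real multiple $\alpha_\ell$ of the corresponding basis form, as claimed.

To obtain the values \eqref{eq:const}, compare coefficients in $M_{11}=\alpha_0|\bp|^2$ and $M_{12}=2\alpha_1p_1p_2-i\alpha_2(p_1^2-p_2^2)$. The two mixed terms $\langle D_1\Phi_1,\Res D_2\Phi_2\rangle$ and $\langle D_2\Phi_1,\Res D_1\Phi_2\rangle$ are equal, as one sees by applying $\Theta$. \qed

\section{Bounds on the fibers; proof of Proposition \ref{prop:fiber}}
\label{apx:fiber}

Put $B=D(\bp)+\bp\cdot G\bp$, so that $L(\bp)=L+B$. Then $(1-\Pi)f=\Res L(\bp)f-\Res Bf$. The operator $\Res D_j$ is bounded, since its adjoint $D_j\Res$ is. This proves \eqref{eq:f1}.

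Now let $|\bp|\le1$, and apply \eqref{eq:key} with this $B$ and with $u=a\cdot\Phi$ for a constant unit vector $a\in\C^2$. By Proposition \ref{prop:sym},
\[
\|\psi_r\|\le C,\qquad \|L(\bp)\psi_r-(h(\bp)a)\cdot\Phi\|\le C|\bp|^{r+1}.
\]
Write $\Pi f=\beta\cdot\Phi$ with $\beta\in\C^2$. Pairing with $f$ and maximizing over $a$ gives
\[
|h(\bp)\beta|\le C\|L(\bp)f\|+C|\bp|^{r+1}\|f\| .
\]
Let $\bp=s\KK_1+q\KK_2$ with $|s|\le\eta|q|$. By (N1) and the homogeneity of $h$, we have $|h(\bp)\beta|\ge c|q|^r|\beta|$ if $\eta$ is small. Adding $|q|^r$ times \eqref{eq:f1}, we obtain
\[
|q|^r\|f\|\le C\|L(\bp)f\|+C|q|^{r+1}\|f\| .
\]
This proves \eqref{eq:f2} for $|q|\le q_0$, with $q_0>0$ small.

For $q_0\le|q|\le\pi$, the operator $L(q\KK_2)$ has discrete spectrum, and so is invertible by (N2). The family $L(\bp)$ is continuous in $\bp$ as a map from $H^2$ to $L^2$. Hence $L(\bp)^{-1}$ is uniformly bounded on a neighborhood of this compact set of quasimomenta. Decreasing $\eta$ completes the proof. \qed

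\begin{thebibliography}{99}
\small

\bibitem{AP} G. Allaire and A. Piatnitski. Homogenization of the Schr\"odinger equation and effective mass theorems. {\it Comm. Math. Phys.} 258 (2005).

\bibitem{AW} P. Amenoagbadji and M. I. Weinstein. Continuum honeycomb Schr\"odinger operators with incommensurate line defects. arXiv:2604.16712 (2026).

\bibitem{CMW} J. Chaban, J. L. Marzuola and M. I. Weinstein. Edge states in square lattice media and their deformations. arXiv:2508.09352 (2025).

\bibitem{CWS} Y. D. Chong, X.-G. Wen and M. Solja\v{c}i\'c. Effective theory of quadratic degeneracies. {\it Phys. Rev. B} 77 (2008).

\bibitem{Dr} A. Drouot. Characterization of edge states in perturbed honeycomb structures. {\it Pure Appl. Anal.} 1 (2019). arXiv:1811.08218.

\bibitem{DFW} A. Drouot, C. L. Fefferman and M. I. Weinstein. Defect modes for dislocated periodic media. {\it Comm. Math. Phys.} 377 (2020). arXiv:1810.05875.

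\bibitem{DW} A. Drouot and M. I. Weinstein. Edge states and the valley Hall effect. {\it Adv. Math.} 368 (2020). arXiv:1910.03509.

\bibitem{FLW} C. L. Fefferman, J. P. Lee-Thorp and M. I. Weinstein. Edge states in honeycomb structures. {\it Ann. PDE} 2 (2016). arXiv:1506.06111.

\bibitem{GMS} C. G\'erard, A. Martinez and J. Sj\"ostrand. A mathematical approach to the effective Hamiltonian in perturbed periodic problems. {\it Comm. Math. Phys.} 142 (1991).

\bibitem{HR} F. D. M. Haldane and S. Raghu. Possible realization of directional optical waveguides in photonic crystals with broken time-reversal symmetry. {\it Phys. Rev. Lett.} 100 (2008).

\bibitem{KMOW} R. T. Keller, J. L. Marzuola, B. Osting and M. I. Weinstein. Spectral band degeneracies of $\frac{\pi}{2}$-rotationally invariant periodic Schr\"odinger operators. {\it Multiscale Model. Simul.} 16 (2018), with erratum (2020).

\bibitem{Low} P.-O. L\"owdin. A note on the quantum-mechanical perturbation theory. {\it J. Chem. Phys.} 19 (1951).

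\bibitem{LK} J. M. Luttinger and W. Kohn. Motion of electrons and holes in perturbed periodic fields. {\it Phys. Rev.} 97 (1955).

\bibitem{Meng} L. Meng. Approximate eigenfunctions for some aperiodic crystals. arXiv:2607.08320 (2026).

\bibitem{QZ} J. Qiu and H. Zhang. A mathematical theory of integer quantum Hall effect in photonics. arXiv:2405.17200 (2024).

\bibitem{RS} M. Reed and B. Simon. {\it Methods of Modern Mathematical Physics IV: Analysis of Operators.} Academic Press, 1978.

\end{thebibliography}

\end{document}
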